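\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{observations}[theorem]{Observations}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Short certificates for non-isomorphism\\ of real tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

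\begin{abstract}
Non-isomorphism of tensors over a real closed field is defined by an existential formula of polynomial size. Hence the isomorphism problems for real tensors, forms and algebras lie in $\NP_\R\cap\coNP_\R$, and are not $\NP_\R$-complete unless $\NP_\R=\coNP_\R$. Nothing is assumed about orbits or stabilizers. The proof combines a Kempf--Ness normal form for non-closed orbits with a quantitative theorem that turns approximate symmetries into exact ones. It applies also to the classical groups, to real forms of a complex tensor and to orbit closure intersection.
\end{abstract}

\section{Introduction}

Let $G=\GL_{n_1}(\R)\times\dots\times\GL_{n_p}(\R)$, embedded block diagonally in $\GL_n(\R)$, and put $K=G\cap \mathrm{O}(n)$. A {\it tensor space} $V$ is a finite direct sum of tensor products of non-zero symmetric and exterior powers of the $\R^{n_i}$ and of their duals. Its {\it size} $s$ is the sum of $n$, $\dim V$ and the exponents of all these powers. We give $V$ its usual inner product, for which $g^T$ acts as the adjoint of $g$. Matrices carry the inner product $\ip XY=\mathrm{tr}(XY^T)$.

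A property has {\it short certificates} if it can be verified, uniformly in $V$, by guessing $s^{O(1)}$ real numbers and performing $s^{O(1)}$ arithmetic operations and sign tests. Such a verification can be translated in polynomial time into an existential formula in the language of ordered rings \cite{BSS}. Square roots and eigenbases of symmetric matrices can be guessed and checked. In particular we may compute in an orthonormal basis of $V$. Our first result is a normal form.

\begin{theorem}\label{normal}
There is a subset $\mathcal N\subset V$ which meets every $G$-orbit in exactly one $K$-orbit, and such that membership in $\mathcal N$ has short certificates.
\end{theorem}

Two tensors $v,w\in V$ are {\it isomorphic} if $w\in Gv$. Equivalence of forms and isomorphism of associative or Lie algebras are special cases. An isomorphism is itself a short certificate. So the problem lies in the class $\NP_\R$ of Blum, Shub and Smale. For rational tensors it lies in the class $\exists\R$ of problems reducible to the existential theory of the reals. It has been open, as far as we know, whether it is complete for these classes and whether non-isomorphism can be certified as well. Our main theorem is the following.

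\begin{theorem}\label{main} $\ $\\
{\rm (1). Formulas.} A probabilistic algorithm, given a tensor space $V$ of size $s$, writes in time $s^{O(1)}$ an existential formula $\Phi(v,w)$ in the language of ordered rings. With probability at least $1-2^{-s}$, one has
\[\Phi(v,w)\iff w\notin G(\mathbb F)v\]
for every real closed field $\mathbb F$ and all $v,w\in V(\mathbb F)$.\\
{\rm (2). Real inputs.} Isomorphism of real tensors lies in $\NP_\R\cap\coNP_\R$. It is not $\NP_\R$-complete unless $\NP_\R=\coNP_\R$.\\
{\rm (3). Rational inputs.} Non-isomorphism over $\R$ of rational tensors has a randomized many-one reduction to the existential theory of the reals, and lies in $\exists\R/\mathrm{poly}$. The isomorphism problem is not $\exists\R$-complete unless $\forall\R\subset\exists\R/\mathrm{poly}$.
\end{theorem}

Here $\forall\R$ is the class of complements of problems in $\exists\R$. As usual, the machines in (2) may use finitely many real constants.

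\begin{remarks}\label{rem} $\ $\\
(1). Over a finite field, tensor isomorphism lies in $\NP\cap\mathrm{coAM}$ \cite{AS,GQ}, by the protocol for graph non-isomorphism \cite{GMW}. This is the standard evidence against its NP-completeness. Grochow and Qiao \cite{GQ} show that many isomorphism problems are equivalent to tensor isomorphism, and over $\R$ they work in the model of \cite{BSS}. Theorem \ref{main} provides the corresponding evidence in that model. It may be compared with Ramana's theorem that semidefinite feasibility lies in $\NP_\R\cap\coNP_\R$ \cite{Ra}.

The upper bounds known to us in characteristic zero are those for arbitrary polynomial systems. Over $\C$ one has AM under the generalized Riemann hypothesis \cite{Ko}. Over $\R$ one has PSPACE \cite{Ca} and, according to recent preprints, the counting hierarchy \cite{Me,OA}. This is so even for the orthogonal and unitary groups; see \cite{CEMQ}, where random tensors are treated. Polynomial time algorithms exist for special actions, such as those of tori \cite{BDMWW1}.\\

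\noindent
(2). The protocol over a finite field hides a tensor by applying a uniformly random group element. Over $\R$ this meets two obstacles. The first is that $G$ is not compact. For closed orbits one can pass to $K$ by the Kempf--Ness theorem, as in \cite{AGLOW}. Theorem \ref{normal} does so for all orbits. The second is that distinct $K$-orbits can be arbitrarily close, so that no fixed precision separates them. For rational inputs and compact tori, the expected separation bound is tied to strong forms of the $abc$-conjecture \cite{BDMWW2}. We use no separation bound.\\

\noindent
(3). The random choice in (1) and the real constant in (2) serve only to simulate one Boolean Arthur--Merlin protocol. They can be dropped if such protocols can be derandomized, for instance under the circuit lower bound hypothesis of \cite{MV}. Dropping them unconditionally would put graph non-isomorphism in $\exists\R$.
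\end{remarks}

{\it We quote three results.} For a symmetric $X\in\fg=\mathrm{Lie}(G)$, let $V_{\geq\lambda}(X)$ be the sum of the eigenspaces of $X$ in $V$ with eigenvalue $\geq\lambda$. Let $R\subset G$ be a closed subgroup, stable under transposition, which is connected or Zariski closed. Write $\fr$ for its Lie algebra, $\fp$ for the symmetric elements of $\fr$, and $K_R=K\cap R$. Then $R=K_R\exp\fp$. A vector $z$ is {\it minimal} for $R$ if $\ip{Xz}{z}=0$ for all $X\in\fr$.

\begin{proposition}[\cite{RS}; \cite{BL}, Theorem 1.1]\label{KN} $\ $\\
{\rm (a).} The orbit of a minimal vector is closed. For every $y\in V$, the minimal vectors in $\overline{Ry}$ form exactly one $K_R$-orbit.\\
{\rm (b).} There is $X\in\fp$ such that $\lim_{t\to\infty}e^{-tX}y$ exists and its orbit contains a minimal vector. Thus $0\in\overline{Ry}$ if and only if $y\in V_{\geq1}(X)$ for some $X\in\fp$.
\end{proposition}

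Part (a) holds as well for complex algebraic groups acting on $V\otimes\C$ that are stable under the Hermitian adjoint \cite{KN}.

\begin{proposition}[Luna's slice theorem, \cite{Lu}; \cite{PV}, \S6]\label{Luna}
Let a complex reductive group $\mathbf R$ act linearly. Let $z$ have closed orbit and stabilizer $\mathbf S$. Let $\Sigma$ be an $\mathbf S$-stable complement of the tangent space of the orbit at $z$, and put $\Sigma_0=\{x\in\Sigma\mid 0\in\overline{\mathbf Sx}\}$.\\
{\rm (a).} The map $\mathbf R\times^{\mathbf S}\Sigma_0\to\{y\mid z\in\overline{\mathbf Ry}\}$, $[g,x]\mapsto g(z+x)$, is bijective.\\
{\rm (b).} If $x\in\Sigma$ is close enough to $0$ and $z\in\overline{\mathbf R(z+x)}$, then $x\in\Sigma_0$.
\end{proposition}

\begin{proposition}[\cite{GS,BM}]\label{AM}
Suppose that a promise problem on binary words has an interactive proof with private coins, a bounded number of rounds, and a constant gap between completeness and soundness. Then there is a polynomial time predicate $\Pi(\omega,\sigma,\pi)$, with $\sigma,\pi$ of length polynomial in the length $\ell$ of $\omega$, such that $\Pr_\sigma[\exists\pi\ \Pi(\omega,\sigma,\pi)]$ is at least $1-2^{-2\ell}$ for yes-instances and at most $2^{-2\ell}$ for no-instances.
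\end{proposition}

The remaining tool is new and needs some notation. Let $C\subset\mathrm O(2n)$ be generated by $C^+=K\times K$ and the exchange of the two copies of $\R^n$. It acts on $V\oplus V$, and by left multiplication on $E=\mathrm{End}(V\oplus V)$. Write $C_x$ for the stabilizer of $x$, and $\fc,\fc_x$ for the Lie algebras. Let $d(k,k')=\min\{|X|: X\in\fc,\ k'=e^Xk\}$ be the bi-invariant Riemannian distance. It is infinite between different components. Put
\[\eta=\frac1{20s},\qquad \Lambda=400s^2,\qquad \rho=\frac{\eta}{12\Lambda}.\]
Let $J$ be the least integer with $2^J>(8n/\rho)^{4n^2}$. The numbers $r_j=(20\Lambda)^{-j}$, $1\le j\le J$, are called {\it scales}. Their bit size is polynomial in $s$.

\begin{theorem}\label{sym}
For every $x\in E$ there are a scale $r$ and a vector $u\in E$ such that $|x-u|\le r$, $\ x-u\perp\fc u$, and
\[d(k,C_u)\le\frac{3\eta}{\Lambda r}\,|ku-u|\quad\text{for all $k\in C$ with }|ku-u|\le\Lambda r.\]
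\end{theorem}

So every approximate symmetry of $u$ is near an exact one, at a precision that takes only polynomially many bits, whatever $x$ is.

\section{The proof of Theorem \ref{main}}

\subsection{Reduction to a compact group}\label{reduction}

By Theorem \ref{normal}, $w\notin Gv$ holds if and only if there are $g,g'\in G$ with $gv,g'w\in\mathcal N$ and $g'w\notin Kgv$. We guess $g,g'$ and the two certificates of membership, and replace $v,w$ by $gv,g'w$.

The elements of $C\setminus C^+$ map $(v,w)$ to the pairs $(k_1w,k_2v)$ with $k_1,k_2\in K$. Hence $w\notin Kv$ is equivalent to $C_{(v,w)}\subset C^+$. {\it It remains to certify this inclusion.}

\subsection{Proof of Theorem \ref{normal}}

We shrink the group step by step. The tools are optimal destabilizing directions \cite{Ke,Ki,Ne} and slices. Iterations of such constructions occur in the theory of canonical filtrations \cite{HKKP,IN}. Here we must also remove the unipotent parts, and every step must be checkable from Lie algebras alone.

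Call $\fr\subset\fg$ {\it reductive} if it is stable under transposition and is the Lie algebra of a Zariski closed subgroup. In the next three lemmas $\fr$ is reductive and $R$ is the corresponding connected group. For $X\in\fp$, let $\fr_+$ be the sum of the eigenspaces of $\mathrm{ad}\,X$ in $\fr$ with positive eigenvalue, and put
\[\fl=\{Y\in\fr\mid [X,Y]=0,\ \ip XY=0\}.\]
Let $L$ be the connected group of $\fl$ and $P=\exp(\R X)\,L\exp(\fr_+)$. For $X=0$ one has $L=P=R$. The group $P$ preserves every $V_{\ge\lambda}(X)$, and $R=K_RP$ by the Iwasawa decomposition.

For $y\neq0$ put
\[\nu(y)=\inf\{|X| : X\in\fp,\ y\in V_{\ge1}(X)\}\in(0,\infty].\]
Each $K_RV_{\ge1}(X)$ is a closed $R$-stable cone. So $\nu$ is $R$-invariant, and $\nu(z)\le\nu(y)$ for non-zero $z$ in the closure of $\R_{>0}Ry$. The following lemma is a real form of Kempf's theorem.

\begin{lemma}\label{opt}
If $\nu(y)<\infty$, the infimum is attained at a unique $X_0\in\fp$. The Lie algebra $\fl$ attached to $X_0$ is reductive.
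\end{lemma}
\begin{proof}
The symmetric space $\exp\fp$ is CAT(0), and $\exp$ does not decrease distances (\cite{BH}, II.10). The function $f(q)=\log(\ip{qy}{y}/|y|^2)$ is convex, since along a geodesic it is the logarithm of a positive combination of exponentials. One has $y\in V_{\ge1}(X)$ if and only if $f(e^{-tX})\le-t$ for all $t\ge0$. This condition is closed in $X$, so the infimum is attained.

Let $X_0,X_1$ attain it and let $e^{-tZ_t}$ be the midpoint of $e^{-tX_0}$ and $e^{-tX_1}$. The CAT(0) inequality gives $|Z_t|^2\le\nu(y)^2-|X_0-X_1|^2/4$. Convexity gives $f(e^{-\tau Z_t})\le-\tau$ for $0\le\tau\le t$. A limit point $Z$ of $Z_t$, for $t\to\infty$, therefore satisfies $y\in V_{\ge1}(Z)$. Hence $X_0=X_1$.

Diagonalize $X_0$ by an element of $K$. The Lie algebra of the Zariski closure of $\exp(\R X_0)$ is a rational subspace of the diagonal matrices, and it lies in $\fp$. In this subspace the condition $y\in V_{\ge1}(X)$ defines a rational polyhedron. Its shortest vector $X_0$ is rational. So a non-zero multiple of $\ip{X_0}{\cdot}$ is the differential of an algebraic character of the centralizer of $X_0$, namely a product of powers of the determinants on the eigenspaces. Thus $\fl$ is reductive.
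\end{proof}

Say that $y$ is {\it sliced at $z$} for $R$ if $z$ is minimal, $y-z\perp\fr z$, and $y-z\in V_{\ge1}(Y)$ for some $Y\in\fp$ with $Yz=0$. Then $z=\lim e^{-tY}y$. For minimal $z$ and $X\in\fr$ one has $|X^Tz|^2-|Xz|^2=\ip{[X,X^T]z}{z}=0$. So the annihilator $\fr_z$ is reductive. Let $S$ be its connected group. By Proposition \ref{KN}(b), the last condition in the definition means $0\in\overline{S(y-z)}$. Hence $S$ preserves the set of vectors sliced at $z$.

\begin{lemma}\label{slice}
Every $R$-orbit contains a sliced vector. If $y$ is sliced at $z$ and $gy$ is sliced at $z'$, with $g\in R$, then $gz=z'$ and $g\in K_RS$.
\end{lemma}
\begin{proof}
Let $z$ be minimal and $Y\in\fp$. The function $|e^{tY}z|^2$ is critical at $0$, and is strictly convex unless $Yz=0$. So
\begin{equation}\label{polar}
|e^Yz|=|z|\ \text{ implies }\ Yz=0.
\end{equation}
Let $\mathbf R$ be the connected complex group with Lie algebra $\fr\otimes\C$. It is algebraic and stable under the adjoint, and $z$ is minimal for it. So $\mathbf Rz$ is closed. By polar decomposition and the Hermitian version of (\ref{polar}), the stabilizer $\mathbf S$ is stable under the adjoint. Proposition \ref{Luna} therefore applies with $\Sigma=(\fr z)^\perp\otimes\C$.

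Given $y$, choose $z$ minimal in $\overline{Ry}$. The map $(g,x)\mapsto g(z+x)$ on $R\times(\fr z)^\perp$ is a submersion at $(1,0)$. So $Ry$ contains vectors $z+x$ with $x\in(\fr z)^\perp$ arbitrarily small. For these $x\in\Sigma_0$. An $S$-minimal vector in $\overline{Sx}$ lies in $\Sigma_0$ and has a closed $\mathbf S$-orbit, so it is $0$. Thus $z+x$ is sliced at $z$.

For the second statement, Proposition \ref{KN}(a) gives $k\in K_R$ with $z'=kz$. Both $y$ and $k^{-1}gy$ lie in $z+\Sigma_0$. By Proposition \ref{Luna}(a), $k^{-1}g$ fixes $z$. So $gz=z'$ and $|gz|=|z|$. Now write $g\in K_R\exp\fp$ and apply (\ref{polar}).
\end{proof}

A {\it frame} for $y$ is a pair $(X,z)$, with $X\in\fp$ and $0\ne z\in V$, such that:\\
(i) $y\in V_{\ge|X|^2}(X)$;\\
(ii) the component $y_1$ of $y$ for the eigenvalue $|X|^2$ is sliced at $z$ for $L$;\\
(iii) $|z|=1$ if $X\neq0$.\\
Let $Q$ be the connected group with Lie algebra $\fl_z\oplus\fr_+$.

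\begin{lemma}\label{frame} $\ $\\
{\rm (a).} Every non-zero $R$-orbit contains a vector which has a frame.\\
{\rm (b).} A frame for $y$ is a frame for every vector of $Qy$.\\
{\rm (c).} Let $(X,z)$ be a frame for $y$ and $(X',z')$ one for $gy$, with $g\in R$. Then $g\in kQ$ for some $k\in K_R$ which carries $(X,z)$ to $(X',z')$.
\end{lemma}
\begin{proof}
Put $X(y)=X_0/|X_0|^2$ if $\nu(y)<\infty$, and $X(y)=0$ otherwise. We first show that a frame $(X,z)$ for $y$ has $X=X(y)$. The vector $z$ lies in the closure of $\R_{>0}Ry$, and $Xz=|X|^2z$. Moreover
\[\ip{Yz}{z}=\ip XY|z|^2\quad\text{for all }Y\in\fr.\]
Indeed this holds for $Y=X$, and both sides vanish on $\fl$ and on the eigenspaces of $\mathrm{ad}\,X$ with non-zero eigenvalue. So $z\in V_{\ge1}(Y)$ forces $\ip XY\ge1$, and $\nu(y)\ge\nu(z)\ge1/|X|$. With (i) and Lemma \ref{opt} this gives $X=X(y)$. In particular $\fl$ is reductive.

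(a). Take $X=X(y)$. We claim that $0\notin\overline{Ly_1}$. For $X=0$ this is Proposition \ref{KN}(b). For $X\ne0$, suppose that $y_1\in V_{\ge1}(Y)$ with $Y\in\fl$ symmetric. For small $\epsilon>0$ we get $y\in V_{\ge1}\big((X_0+\epsilon Y)/(1+\epsilon)\big)$. Since $Y\perp X_0$, this element is shorter than $X_0$, a contradiction. By Lemma \ref{slice} an element of $L$ makes $y_1$ sliced at some $z\neq0$. An element of $\exp(\R X)$ then achieves (iii).

(b). The group $Q$ preserves (i). The factor $\exp(\fr_+)$ does not change $y_1$, and the connected group of $\fl_z$ preserves (ii).

(c). Frames are $K_R$-equivariant, so we may suppose $g\in P$. Then $gy\in V_{\ge|X|^2}(X)$ and $\nu(gy)=\nu(y)$, hence $X'=X$. Write $g\in e^{tX}l\exp(\fr_+)$ with $l\in L$. Then $(gy)_1=e^{t|X|^2}ly_1$. The closure of the $L$-orbit of this vector contains the minimal vectors $z'$ and $e^{t|X|^2}z$. They have the same norm, so $tX=0$ by (iii). Now apply Lemma \ref{slice} to $l$, and note that $L$ centralizes $X$.
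\end{proof}

An {\it admissible algebra} is a Lie subalgebra $\fh\subset\fg$ with a decomposition $\fh=\fr\oplus\fu$, where $\fr$ is reductive and $\fu$ is an ideal of nilpotent matrices. Its connected group is $H=RU=UR$. Suppose $\fh v\ne0$. Let $W$ be the smallest $\fh$-stable subspace containing $\fh v$, and put
\[W_1=\fu v+\fu W,\qquad N=W\cap W_1^\perp.\]
Then $Hv\subset v+W$. The spaces $W,W_1$ are $H$-stable, $N$ is $R$-stable, and all three depend only on $Hv$. Let $y(v)$ be the orthogonal projection of $v$ to $N$. Since $U$ moves $v$ by elements of $W_1$, we have $y(hv)=g\,y(v)$ for $g\in R$ and $h\in gU$.

No non-zero $z\in N$ is killed by $\fr$. Otherwise $z\perp\fh(\R v+W)$, and $W\cap z^\perp$ would be a smaller $\fh$-stable space containing $\fh v$. Further, $y(v)=0$ implies $\fh v\subset W_1$, and so $N=0$.

A {\it step} $\fh\to\fh'=\fr'\oplus\fu'$ for $v$ is one of the following.\\
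(A). $N\neq0$, $\ y(v)$ has a frame $(X,z)$, and $\fr'=\fl_z$, $\ \fu'=\fr_+\oplus\fu$.\\
(B). $N=0$, $\ v\in W^\perp+\fu W$, and $\fr'=\fr$, $\ \fu'=\{Y\in\fu\mid Yv\in\fu W\}$.

\begin{lemma}\label{step} Suppose $\fh v\neq0$.\\
{\rm (a).} Some vector of $Hv$ has a step.\\
{\rm (b).} If $\fh\to\fh'$ is a step for $v$, then $\fh'$ is admissible and $\fh'\ne\fh$. It is also a step for every vector of $H'v$.\\
{\rm (c).} If moreover $\fh\to\fh''$ is a step for $w\in Hv$, then some $k\in K_R$ carries $(\fr',\fu')$ to $(\fr'',\fu'')$ and satisfies $w\in kH'v$.
\end{lemma}
\begin{proof}
Let $N\ne0$. The ideal $\fu$ acts as zero on the composition factors of the $\fh$-module $\R^n$. So $\fu'$ consists of nilpotent matrices, and $\fh'$ is admissible. If $X\ne0$ then $X\notin\fh'$. If $X=0$ then $z\in N$, so $\fr z\ne0$. In both cases $\fh'\neq\fh$. Since $H'=QU$, the other assertions follow from Lemma \ref{frame}.

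Let $N=0$, so that $W=\fu v+\fu W$. Let $v_0$ be the projection of $v$ to $W^\perp$. It depends only on $Hv$. It is fixed by $R$, because $\fr v_0\subset W\cap W^\perp$. We compute modulo $\fu W$. For $Y\in\fu$ one has $e^Yv\equiv v+Yv$, and $Y$ can be chosen with $v+Yv\equiv v_0$. This proves (a).

If $v\equiv v_0$, then $\fh'$ is the annihilator in $\fh$ of the class of $v$ in $V/\fu W$. It differs from $\fh$, because $\fu W\ne W$ by Engel's theorem. This gives (b). In (c), write $w=e^Ygv$ with $g\in R$ and $Y\in\fu$. From $w\equiv gv\equiv v$ we get $Yv\equiv0$. So $w\in H'v$ and $\fu''=\fu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $\mathcal N$ be the set of $v$ for which there is a chain of steps
\[\fg\oplus0=\fh_0\to\fh_1\to\dots\to\fh_m\quad\text{with }\fh_mv=0.\]
It is $K$-stable. Necessarily $m\le n^2$. Each step is verified by linear algebra, after guessing $X$, $z$, the element $Y$ in the definition of ``sliced'', and eigenbases. Admissibility holds automatically. So $\mathcal N$ has short certificates.

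Given $v$, move it by $H_0$ so that it has a step, then by $H_1$ so that it has a second step, and so on. By Lemma \ref{step}(b) the earlier steps stay valid. So $\mathcal N$ meets every orbit.

Let $v,w\in\mathcal N$ with $w\in Gv=KH_0v$. We are free to move $w$, together with its chain, by $K$. So we may suppose $w\in H_0v$. Suppose inductively that the two chains have the same term $\fh_i$ and that $w\in H_iv$. If $\fh_iv=0$, then $w=v$. Otherwise both chains continue, and Lemma \ref{step}(c) gives the hypothesis for $i+1$. Hence $w\in Kv$.
\end{proof}

\subsection{Proof of Theorem \ref{sym}}

We begin with some estimates. Comparing eigenvalues gives $|k-k'|\le d(k,k')$, and $d(k,k')\le\frac\pi2|k-k'|$ if $|k-k'|<2$. The group $C$ lies in the ball of radius $\sqrt{2n}$ in $\R^{4n^2}$. Comparing volumes shows:
\begin{equation}\label{pack}
\text{a subset of $C$ with mutual distances $>\rho$ has fewer than $2^J$ elements.}
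\end{equation}
For $X\in\fc$ and $x\in E$ one has $|Xx|\le s|X||x|$. From $e^Xx-x=\int_0^1e^{tX}Xx\,dt$ we get, if $s|X|\le1$,
\begin{equation}\label{taylor}
|e^Xx-x-Xx|\le\tfrac12s|X||Xx|\le s|X||e^Xx-x|.
\end{equation}
Define $\beta(x,z)\in\fc$ by $\ip{\beta(x,z)}{X}=\ip{x}{Xz}$. The map $\beta$ is bilinear, alternating and equivariant, and $|\beta(x,z)|\le s|x||z|$.

Fix $x$. For a scale $r$ put $a=\Lambda r$ and $M=\eta/a$, so that $Msa=1/20$. Call $r$ {\it good} if
\begin{equation}\label{good}
M|\beta(z_0,z)|\ge3|z-z_0|\quad\text{for all }z,z_0\in Cx\text{ with }r\le|z-z_0|\le4a.
\end{equation}

\begin{lemma} Some scale is good. \end{lemma}
\begin{proof}
Suppose that $r$ is not good. By equivariance there is $z=kx$ such that $c=z-x$ satisfies $r\le|c|\le4a$ and $M|\beta(x,z)|<3|c|$. We claim that
\[|e^Xz-x|>|c|/2\quad\text{whenever }|X|\le\rho.\]
If not, then $\ip{e^Xz-z}{c}\le-|c|^2/2$ and $|e^Xz-z|\le\frac32|c|$. But
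\[|\ip{Xz}{c}|=|\ip{\beta(x,z)}{X}|\le3\rho|c|/M=r|c|/4\le|c|^2/4,\]
and by (\ref{taylor}) the difference between $\ip{e^Xz-z}{c}$ and $\ip{Xz}{c}$ is at most $\frac32s\rho|c|^2<|c|^2/4$. This proves the claim.

Put $A(t)=\{g\in C: |gx-x|\le t\}$. Let $Z\subset A(r/4)$ have mutual distances $>\rho$. For $g,g'\in Z$ we have $g'g^{-1}\in A(r/2)$, so $d(kg,g')=d(k,g'g^{-1})>\rho$ by the claim. Hence $Z\cup kZ$ has twice as many elements, has mutual distances $>\rho$, and lies in $A(5\Lambda r)$. Now $5\Lambda r_j=r_{j-1}/4$. If no scale were good, we could start from $\{1\}$ and double at $r_J,\dots,r_1$ in turn. This contradicts (\ref{pack}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Let $r$ be good.\\
(1). {\it An invariant function.} Let $\delta(p)$ be the distance from $p\in E$ to $Cx$. On the compact set $\mathcal T=\{p\mid\delta(p)\le a\}$ define
\begin{gather*}
q(p,z)=|p-z|^2-M^2|\beta(p,z)|^2,\\
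f(p)=\max\{q(p,z): z\in Cx,\ |p-z|\le3a\}.
\end{gather*}
Let $z_0\in Cx$ be nearest to $p$. Then $\beta(p,z_0)=0$, so $f(p)\ge\delta(p)^2$. Also $\beta(p,z)=\beta(z_0,z)+\beta(p-z_0,z-z_0)$. If $a<|z-z_0|\le4a$, then (\ref{good}) gives
\[M|\beta(p,z)|\ge2|z-z_0|>|p-z|,\]
and so $q(p,z)<0$. Hence the maximum is attained only at points $z$ with $|p-z|\le2a$. Locally in $p$ it can therefore be taken over a fixed compact set. So $f$ is continuous, and it is clearly $C$-invariant. By (\ref{good}) with $z_0=x$ we have $f(x)\le r^2$.

Let $u$ minimize $f$ on $\mathcal T$. Then $\delta(u)\le r$. After moving $u$ by $C$, the point $x$ is nearest to $u$ in $Cx$. Then $|x-u|\le r$ and $\beta(x,u)=0$, which means $x-u\perp\fc u$.\\
(2). {\it Short chords of $Cu$.} We claim that
\begin{equation}\label{chord}
|u'-u|\le2M|\beta(u,u')|\quad\text{for all }u'\in Cu\text{ with }|u'-u|\le a.
\end{equation}
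Put $c=u'-u$. The midpoint $m$ of $u$ and $u'$ lies in $\mathcal T$. Let $z$ attain the maximum $f(m)$. Then $z$ is within $3a$ of both $u$ and $u'$, and $f(u')=f(u)$. Therefore
\begin{align*}
f(u)\le q(m,z)&=\tfrac12q(u,z)+\tfrac12q(u',z)-\tfrac14\big(|c|^2-M^2|\beta(c,z)|^2\big)\\
&\le f(u)-\tfrac14\big(|c|^2-M^2|\beta(c,z)|^2\big).
\end{align*}
So $|c|\le M|\beta(c,z)|\le M|\beta(c,u)|+3Msa|c|$, and (\ref{chord}) follows.\\
(3). {\it Conclusion.} Let $|ku-u|\le a$. Let $g\in C$ minimize
\[\varphi(g)=3M|gu-u|+d(g,k),\]
and put $u'=gu$. Since $\varphi(g)\le\varphi(k)$, we have $|u'-u|\le a$. Suppose $u'\ne u$, and let $X$ be the unit vector in the direction of $\beta(u,u')$. By (\ref{chord}), the derivative of $|e^{tX}u'-u|$ at $t=0$ is $-|\beta(u,u')|/|u'-u|\le-1/(2M)$. The distance $d(e^{tX}g,k)$ grows at rate at most $1$. So $\varphi$ decreases, a contradiction. Thus $g\in C_u$, and $d(k,C_u)\le\varphi(g)\le\varphi(k)=3M|ku-u|$.
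\end{proof}

\subsection{The Boolean protocol}

A {\it datum} consists of a scale $r$, a vector $u\in E$ with $|u|\le2s$, and elements $\gamma_1,\dots,\gamma_{2J}\in C_u$. Let $\Gamma$ be the group generated by the $\gamma_j$. A {\it subproduct} is an element $\gamma_1^{\epsilon_1}\cdots\gamma_{2J}^{\epsilon_{2J}}$ with $\epsilon_j\in\{0,1\}$. Consider the following two properties of a datum.\\
(Y). Every $k\in C$ with $|ku-u|\le\Lambda r$ is within distance $4\eta$ of a subproduct.\\
(N). Some $k_0\in C$ satisfies $|k_0u-u|\le2r$ and $d(k_0,\Gamma)>1/s$.

\begin{lemma}\label{cube}
The pair $r,u$ of Theorem \ref{sym}, for $|x|\le\sqrt{2s}$, extends to a datum with property {\rm (Y)}.
\end{lemma}
\begin{proof}
We use the cube doubling argument of \cite{BS}. Suppose that the $2^j$ subproducts of $g_1,\dots,g_j\in C_u$ have mutual distances $>\eta$, and call this set $Z$. If some $g\in C_u$ has distance $>\eta$ from $Z^{-1}Z$, then $g_{j+1}=g$ prolongs the list. By (\ref{pack}) this stops with $j<J$. Every element of $C_u$ is then within $\eta$ of a subproduct of $g_j^{-1},\dots,g_1^{-1},g_1,\dots,g_j$. Pad this list with $1$'s. By Theorem \ref{sym}, every $k$ with $|ku-u|\le\Lambda r$ is within $3\eta$ of $C_u$.
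\end{proof}

Let $B$ be a sufficiently large polynomial in $s$. A {\it rounding} of a datum is a binary word which describes $V$ and $r$, and gives the entries of $u$ and the $\gamma_j$ with error at most $2^{-B}$. We pad all roundings of size $s$ to a common polynomial length $\ell\ge s$.

\begin{lemma}\label{protocol}
Take as yes-instances the roundings of data with {\rm (Y)}, and as no-instances the roundings of data with {\rm (N)}. This promise problem satisfies the hypothesis of Proposition \ref{AM}.
\end{lemma}
\begin{proof}
The protocol hides a point by noise, as in \cite{GG}. We first describe it with exact random variables. Put $D=\dim E\le4s^2$ and $b=\Lambda r/(4\sqrt D)$.

The verifier draws $k\in C$ from Haar measure and $\xi$ uniformly from $[-b,b]^D$. He sends the vector $z^*$ obtained from $z=ku+\xi$ by rounding each coordinate down to a multiple of $r/D$. The prover returns a rational matrix $A$. The verifier then reveals $k$, and the prover names a subproduct $\gamma$. The verifier accepts if $|A-k\gamma|$, computed with error at most $\eta/4$, is at most $5\eta$.

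Suppose (Y). The prover chooses $k'\in C$ minimizing $|k'u-z^*|$, and $A$ within $\eta/4$ of $k'$. Then $|k'u-ku|\le2(\Lambda r/4+r)\le\Lambda r$. So $k^{-1}k'$ is within $4\eta$ of a subproduct, and the verifier accepts.

Suppose (N), and fix a deterministic prover. Then $A$ is a function of $z$. Let $\mathcal A$ be the set of pairs $(k,z)$ such that $|A(z)-k\gamma|\le6\eta$ for some $\gamma\in\Gamma$. Acceptance implies $(k,z)\in\mathcal A$. The pairs $(k,z)$ and $(kk_0,z)$ cannot both lie in $\mathcal A$. Otherwise $|k_0-\gamma|\le12\eta$ for some $\gamma\in\Gamma$, and so $d(k_0,\Gamma)\le6\pi\eta<1/s$.

The pair $(kk_0,kk_0u+\xi)$ has the same law as $(k,z)$. A translation of length at most $2r$ changes the law of $\xi$ by at most $\sqrt D\,r/b=4D/\Lambda\le0.04$ in total variation. Hence
\[\Pr[(k,z)\in\mathcal A]\le\Pr[(kk_0,z)\in\mathcal A]+0.04\le1.04-\Pr[(k,z)\in\mathcal A].\]
The verifier thus accepts with probability at most $0.52$.

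The actual verifier has only the rounding and random bits. Haar measure on $C$ is obtained by Gram--Schmidt orthogonalization of Gaussian blocks, together with one coin for the exchange. So in polynomial time he can produce approximations within $2^{-B}$ of exactly distributed $k$ and $\xi$, except with probability $0.001$. His value of $z$ then has error $s^{O(1)}2^{-B}$. Given $k$, each coordinate of $z$ is uniform on an interval longer than $r/D$. Since $\log(1/r)=s^{O(1)}$, a polynomial $B$ ensures that his first message equals $z^*$, and that his last test has the required accuracy, except with total probability $0.01$. In his second message he sends his approximation of $k$, which lets the prover find an accepted subproduct if one exists. Completeness is at least $0.99$ and soundness is at most $0.53$. In particular no word is an instance of both kinds.
\end{proof}

Let $\Pi$ be the resulting predicate. Call $\sigma$ {\it correct} for $s$ if the statement $\exists\pi\ \Pi(\omega,\sigma,\pi)$ holds for all yes-instances $\omega$ of size $s$ and for no no-instance of size $s$. By a union bound over the $2^\ell$ words, a random $\sigma$ is correct with probability at least $1-2^{-s}$.

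\subsection{Construction of the certificate}

The protocol only places a symmetry near $C_u$. The next lemma places it in $C_u$.

\begin{lemma}\label{rigid}
Suppose that
\begin{equation}\label{tests}
|x-u|\le r,\qquad x-u\perp\fc u,\qquad |Xu|\ge4sr|X|\ \text{ for all }X\in\fc,\ X\perp\fc_u.
\end{equation}
If $kx=x$ and $d(k,C_u)\le1/s$, then $ku=u$.
\end{lemma}
\begin{proof}
A shortest geodesic from $C_u$ to $k$ gives $k=e^Xh$ with $h\in C_u$, $X\perp\fc_u$ and $|X|\le1/s$. The vector $x$ is orthogonal to $\fc u$, and so is $hx=e^{-X}x$. Hence $e^{-X}x-x\perp Xu$. On the other hand
\[e^{-X}x-x=(e^{-X}u-u)+(e^{-X}-1)(x-u).\]
By (\ref{taylor}) this differs from $-Xu$ by at most $\frac12|Xu|+s|X|r\le\frac34|Xu|$. So $Xu=0$.
\end{proof}

The pair $r,u$ of Theorem \ref{sym} satisfies (\ref{tests}). Indeed, for $X\perp\fc_u$ and small $t>0$ one has $d(e^{tX},C_u)=t|X|$. Hence $|Xu|\ge\Lambda r|X|/(3\eta)\ge4sr|X|$.

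\begin{proof}[Proof of Theorem \ref{main}]
Fix a correct $\sigma$. By \S\ref{reduction} we have to certify $C_{(v,w)}\subset C^+$. The certificate is a sequence of data, indexed by $i=0,\dots,m$ with $m\le2\dim V$, together with binary words $\omega_i,\pi_i$. Write $u_i$ and $\Gamma_i$ for the vector and the group of the $i$th datum. Define subspaces of $V\oplus V$ by
\[F_0=\R\,(v,w),\qquad F_{i+1}=F_i+\mathrm{im}(u_i),\]
and let $x_i\in E$ be the orthogonal projector onto $F_i$. Besides the definition of a datum, one checks:\\
(a) $x_i,u_i$ and the $i$th scale satisfy (\ref{tests});\\
(b) $\omega_i$ is a rounding of the $i$th datum, and $\Pi(\omega_i,\sigma,\pi_i)$ holds;\\
(c) the generators of $\Gamma_m$ lie in $C^+$.\\
This takes $s^{O(1)}$ operations. Note that $k\in C$ fixes an element of $E$ if and only if it fixes its image pointwise.

{\it Soundness.} Let $k\in C_{(v,w)}$. Suppose that $k$ fixes $F_i$ pointwise, as it does for $i=0$. Then $kx_i=x_i$, so $k$ moves $u_i$ by at most twice the scale. By (b) the datum does not have property (N). Hence $d(k,\Gamma_i)\le1/s$. By Lemma \ref{rigid}, $k$ fixes $u_i$, and so it fixes $F_{i+1}$ pointwise. By induction $d(k,\Gamma_m)\le1/s$. As $C^+$ is a union of components, (c) gives $k\in C^+$.

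{\it Completeness.} Suppose $C_{(v,w)}\subset C^+$. Choose the $i$th datum by applying Theorem \ref{sym} and Lemma \ref{cube} to $x_i$. Then (a) holds, and (b) holds for suitable $\omega_i,\pi_i$. Stop at the first $m$ with $F_{m+1}=F_m$. Clearly $m\le2\dim V$ and $\mathrm{im}(u_m)\subset F_m$. Since $|u_m-x_m|<1$, the map $u_m$ is injective on $F_m$. So its image is $F_m$, which contains $(v,w)$. Hence $\Gamma_m\subset C_{u_m}\subset C_{(v,w)}\subset C^+$, and (c) holds.

For (1), draw $\sigma$ at random and translate the whole verification into an existential formula. If $\sigma$ is correct, the stated equivalence holds over $\R$. It is a first order sentence, so by Tarski's theorem it holds over every real closed field. For (2), store one correct $\sigma$ for each $s$ in the digits of a single real constant. The machine reads the one it needs in polynomial time. For (3), substitute the rational inputs into $\Phi$, with $\sigma$ either random or given as advice. The statements on completeness follow by taking complements.
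\end{proof}

\section{Comments and Examples}

Theorem \ref{main} concerns certificates and gives no efficient way to find them. Their real entries are not known to have short binary descriptions. We therefore leave open whether real isomorphism of rational tensors lies in the Boolean polynomial hierarchy.

\begin{observations}\label{groups} {\it Other groups.}
Let $H\subset G$ be the stabilizer of a tensor $t$. Then $w\in Hv$ if and only if $(t,w)\in G(t,v)$. So Theorem \ref{main} holds for $H$, and $t$ may be part of the input. The group $H$ need not be reductive or connected.

This covers $\mathrm{SL}_n(\R)$, $\mathrm O(p,q)$ and $\mathrm{Sp}_{2n}(\R)$. If $t$ includes a complex structure, one obtains $\GL_n(\C)$, $\mathrm U(p,q)$ and their products as real groups. Complex tensor products are then invariant subspaces of real ones. In particular, local unitary equivalence of tripartite quantum states lies in $\NP_\R\cap\coNP_\R$.
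\end{observations}

\begin{examples} $\ $\\
(1). {\it Real forms.} Suppose that $v$ and $w$ become isomorphic over $\C$. Their isomorphisms form a torsor under the algebraic group $\mathrm{Aut}(v)$, and $w\in Gv$ if and only if its class in $H^1(\R,\mathrm{Aut}(v))$ is trivial (\cite{Se}, III.1). Theorem \ref{main} thus certifies that such a torsor has no real point. The Lie algebras $\mathfrak{su}(2)$ and $\mathfrak{sl}_2(\R)$ give a non-trivial class. So do the cubic forms $x^3+y^3$ and $x^3-3xy^2$. No polynomial invariant separates such pairs.\\

\noindent
(2). {\it Why $x$ must be replaced by $u$.} Let $\mathrm O(2)$ act on the binary quartics
\[v_\epsilon=\mathrm{Re}(x+iy)^4+\epsilon(x^4-y^4).\]
Rotation by $\pi/2$ maps $v_\epsilon$ to $v_{-\epsilon}$. For very small $\epsilon\neq0$ it is an approximate symmetry at every one of our scales, yet it is far from all exact symmetries. So the conclusion of Theorem \ref{sym} cannot hold for the vector itself. It is the nearby, more symmetric vector $v_0$ that a Boolean protocol can examine. Once the symmetries of $v_\epsilon$ are known to fix $v_0$, exact linear algebra shows that they fix $x^4-y^4$, however small $\epsilon$ is. This is the purpose of the spaces $F_i$.
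\end{examples}

Orbit closure intersection for tensors is at least as hard as graph isomorphism \cite{LW}. The containment of a point in an orbit closure is at least as hard as solving homogeneous quadratic equations \cite{BILPS}. For the first of these problems we obtain the same upper bound as for orbits.

\begin{proposition}
Let $H\subset G$ be the stabilizer of a given tensor, and suppose that $H$ is stable under transposition. Deciding whether the Euclidean closures of $Hv$ and $Hw$ meet lies in $\NP_\R\cap\coNP_\R$.
\end{proposition}
\begin{proof}
By Proposition \ref{KN}(b) one can guess a symmetric $X\in\mathrm{Lie}(H)$ with $v\in V_{\ge0}(X)$, and $h\in H$, such that $v'=h\lim e^{-tX}v$ is minimal. The limit is the projection of $v$ to the kernel of $X$, so all this can be checked. Do the same for $w$, obtaining $w'$. If the closures meet, their intersection is closed and $H$-stable, and so contains a minimal vector. By Proposition \ref{KN}(a) they therefore meet if and only if $w'\in Hv'$. Both answers to this question are certified by Observations \ref{groups}.
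\end{proof}

\end{document}
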